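\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{The resonant two-frequency kicked rotor is a super-metal at every kicking strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the kicked rotor with one incommensurate modulation
frequency is a `super-metal' at rational $\tilde h/(4\pi)=p/q$: its
energy grows as $\mathcal Ct^2$ with $\mathcal C>0$. This holds for every
non-zero kicking strength, every resonance except the anti-resonance
$q=2$, almost every frequency, and every analytic potential whose average
over the modulation is $\cos\theta$. Until now the effect rested on field
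theory at strong kicking and on simulations. The proof continues the
quasi-energy bands to complex frequencies, where they interpolate between
the modulated and the unmodulated rotor.
\end{abstract}

\maketitle

The quantum kicked rotor (QKR) shows two opposite kinds of long-time
behavior. For generic values of Planck's constant $\tilde h$ its energy
saturates, by a mechanism akin to Anderson localization~\cite{FGP}. At the
quantum resonances $\tilde h=4\pi p/q$ it is periodic in angular momentum,
and the energy grows quadratically~\cite{IS}. Modulating the kicks at $d-1$
incommensurate frequencies adds $d-1$ virtual dimensions~\cite{CGS}, a
device that cold atom experiments have used in $d=3$ and
$d=2$~\cite{Chabe,Manai}. Tian, Altland and Garst~\cite{TAG} combined
resonance and modulation. From a nonlinear $\sigma$-model, valid for
kicking strength $K\gg\tilde h$, they predicted that localization in the
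virtual directions turns the resonant rotor into a \textit{super-metal},
with energy $E(t)\sim t^2$. Simulations support this picture~\cite{WTA}.

To our knowledge the prediction has not been proved at general coupling,
even for $d=2$. In mathematical terms the problem concerns a family of
quasi-periodic unitary cocycles, and virtual localization means that they
are reducible to constants. KAM methods give reducibility for most
parameters near a constant~\cite{BJL,Kri99}. Far from constants one has
density of reducible cocycles~\cite{Kri01} and almost
reducibility~\cite{HPZ,WZ}. None of this decides whether the energy grows,
because a reducible system may have flat bands. Even without modulation
their exclusion needs a separate argument, given by Guarneri for primitive
resonances~\cite{Guarneri}. With modulation the quasi-energies are dense,
and the usual analytic continuation in the Bloch phase~\cite{Thomas} is
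not directly available.

Below we prove the $d=2$ prediction with no condition on the size of $K$,
of $q$, or of the modulation. The idea is to continue the bands in the
\textit{frequency} $\omega$. Suitable functions of the band velocities are
meromorphic in the disc $|z|<1$, where $z=e^{i\omega}$. On the boundary
they describe the physical rotor, and at $z=0$ they describe the
unmodulated rotor with the averaged potential. A uniqueness theorem for
boundary values then shows that flat bands at a positive measure of
frequencies would force flat bands at the center. Table~\ref{tab} lists
the outcome.

\begin{table}[h]
\centering
\begin{tabular}{|l||l|l|}\hline
resonance & bands of zero velocity & energy \\ \hline\hline
$q\not\equiv2 \bmod 4$ & none & $\mathcal Ct^2$, $\mathcal C>0$ for every initial state\\ \hline
$q=6,10,14,\dots$ & at most two & $\mathcal Ct^2$, $\mathcal C>0$ for the state $|0\rangle$\\ \hline
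$q=2$ & all & bounded\\ \hline
\end{tabular}
\caption{The resonant $d=2$ QKR for any $K\ne0$ and almost every $\omega$,
when the averaged potential is $\cos\theta$.}
\label{tab}
\end{table}

In the units and sign convention of Ref.~\cite{TAG}, the $s$th period is
generated by
\[
\hat U'(s)=e^{i\tilde h\hat n^2/2}\,e^{ikV(\theta,x+s\omega)},\qquad
\hat n=-i\partial_\theta,\quad k=K/\tilde h,\quad \tilde h=4\pi p/q,
\]
with $p,q$ coprime. The potential $V$ is real analytic and $2\pi$-periodic
in both arguments. We write $\av{\dots}_x$ for the average over a period,
and $\bar V(\theta)=\av{V}_x$. The experimental choice
$V=\cos\theta\,(1+\epsilon\cos x)$ has $\bar V=\cos\theta$ for every
$\epsilon$. For a normalized initial state $\psi_0$ of finite energy let
\[
E(t)=\tfrac12\av{\,\|\hat n\,\hat U'(t-1)\cdots\hat U'(0)\psi_0\|^2}_x .
\]
The observable of Ref.~\cite{TAG} corresponds to the uniform state
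$\psi_0=|0\rangle$.

\medskip\noindent\textbf{Theorem.} \textit{Let $\bar V=\cos\theta$,
$k\neq0$ and $q\ne2$. For almost every $\omega$ the limit
$\mathcal C=\lim_{t\to\infty}E(t)/t^2$ exists for all $\psi_0$, and
$\mathcal C>0$ for $\psi_0=|0\rangle$. If $q\not\equiv2\bmod4$, then
$\mathcal C>0$ for every $\psi_0$, and the entire wave packet moves
ballistically: the $x$-averaged distribution of $n/t$ has a limit with no
atom at zero.}\medskip

The kinetic factor has period $Q$ in $n$, where $Q=q/2$ if $4$ divides $q$
and $Q=q$ otherwise. We represent a state by the vectors
$\Psi(\phi)=(\psi(\theta_j))_{j\in\mathbb Z_Q}$, with
$\theta_j=\phi+2\pi j/Q$. Then $\hat n=-i\partial_\phi$, and one period
acts by the unitary matrix
\begin{equation}\label{eq:A}
A(x)=Te^{ikV_\phi(x)},\qquad V_\phi(x)=\diag V(\theta_j,x),\qquad
T_{jl}=\tau(j-l),\qquad
\tau(m)=\frac1Q\sum_{n\in\mathbb Z_Q}e^{2\pi i(pn^2/q+nm/Q)}.
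\end{equation}
Put $A^{(t)}(x)=A(x+(t-1)\omega)\cdots A(x)$. The averaged rotor has the
Floquet matrix $\bar A=Te^{ik\bar V_\phi}$, where
$\bar V_\phi=\av{V_\phi}_x$.

We call $A$ \textit{reducible} at $\omega$ if there is an analytic,
periodic, unitary $B(x)$ with
\begin{equation}\label{eq:red}
A(x)B(x)=B(x+\omega)\Lambda,\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_Q).
\end{equation}
The reduction is \textit{non-degenerate} if
$\lambda_i/\lambda_j\notin e^{i\omega\mathbb Z}$ for $i\neq j$. The
\textit{band velocities} are $v_j=\av{w_{jj}}_x$, where
$w=kB^\dagger(\partial_\phi V_\phi)B$. The Theorem will follow from two
statements, valid for any analytic $V$ and any fixed $k$, $p/q$ and $\phi$.

\medskip\noindent\textbf{Proposition 1.} \textit{$A$ is reducible for
almost every $\omega$.}

\medskip\noindent\textbf{Proposition 2.} \textit{Suppose $\bar A$ has
distinct eigenvalues $\mu_1,\dots,\mu_Q$, of which exactly $f$ satisfy
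$\partial_\phi\mu_j=0$. Then for almost every $\omega$ the reduction is
non-degenerate and at most $f$ of the $v_j$ vanish.}\medskip

Proposition~2 is the main technical result, and Proposition~1 supplies its
boundary values. Both are proved on the virtual lattice
$L^2(\mathbb R/2\pi\mathbb Z;\mathbb C^Q)=\ell^2(\mathbb Z;\mathbb C^Q)$,
whose sites $m$ are the eigenvalues of $N=-i\partial_x$. Let $P_+$, $P_-$,
$P_0$ and $\chi_L$ project onto $N\ge0$, $N<0$, $N=0$ and $|N|\le L$. The
Floquet operator is $U=e^{-i\omega N}A$. Its eigenvalue equation reads
$A(x)\psi(x)=\lambda\psi(x+\omega)$, and
\begin{equation}\label{eq:cov}
e^{-imx}Ue^{imx}=e^{-im\omega}U .
\end{equation}
We take $\omega$ to be Diophantine, $|1-e^{it\omega}|\ge c\,t^{-2}$ for
integers $t\geq1$, as almost all $\omega$ are. Constants $C,c>0$ never
depend on $L$.

The truncations $A_L=\chi_LT\exp(ik\chi_LV_\phi\chi_L)$ and
$U_L=e^{-i\omega N}A_L$ are unitary on the box $|m|\le L$ and vanish
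outside it. With $d_m=\max(L-|m|,0)$, their $Q\times Q$ blocks obey
\begin{equation}\label{eq:ker}
\|U(m,m')\|+\|U_L(m,m')\|\le Ce^{-h_0|m-m'|},\qquad
\|(U-U_L)(m,m')\|\le Ce^{-h_0(|m-m'|+d_m+d_{m'})}
\end{equation}
for some $h_0>0$. To see this, expand the exponentials into sums over
paths. The hopping amplitudes decay exponentially, and a path contributing
to $U-U_L$ must visit a site outside the box.

Finally, split $V_\phi=V_<+\bar V_\phi+V_>$ into negative, zero and
positive Fourier modes. These diagonal matrices commute, so
$P_+AP_+=T(P_+e^{ikV_<}P_+)e^{ik\bar V_\phi}(P_+e^{ikV_>}P_+)$. Each factor
is invertible on the range of $P_+$, and the two in parentheses are
triangular with unit diagonal. Hence $P_+AP_+$ is invertible there, also
for complex $k$ and for complex $\phi$ near the real axis, and
\begin{equation}\label{eq:WH}
P_0(P_+AP_+)^{-1}P_0=\bar A^{-1}.
\end{equation}

\medskip\textit{Absence of chiral channels.} A first obstacle to
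localization is a steady drift along the virtual axis, as in topological
energy pumps~\cite{CMC}. We exclude it by a subharmonicity argument in the
spirit of Herman~\cite{Herman}, applied to the frequency.

\medskip\noindent\textbf{Lemma 1.} \textit{For almost every $\omega$, each
analytic Hermitian $Y(x)$ with $Y(x+\omega)=A(x)Y(x)A(x)^\dagger$ has
vanishing current,}
\[
J(Y)\equiv\tr[(A^\dagger P_+A-P_+)Y]=\av{\tr(-iYA^\dagger\partial_xA)}_x=0 .
\]

\noindent\textit{Proof.} The two expressions for $J$ agree by Fourier
expansion. We work in the box and put $z=e^{i\omega-\eta}$. The determinant
$\det[A_L(P_++z^{-N}P_-)-\lambda(z^NP_++P_-)]$ is a polynomial in $\lambda$
and $z$. Let $-g_L(z)$ be the average of the logarithm of its modulus over
$|\lambda|=1$. Then $g_L$ is superharmonic in $|z|<1$. Jensen's formula
gives
\[
g_L(z)=\eta\tr[N]_+-\sum_\nu\max(\ln|\nu|,0),
\]
where $\nu$ runs over the eigenvalues of $e^{\eta N}U_L$ and $[\,\cdot\,]_+$
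is the positive part of a Hermitian matrix.

For any invertible $W$, the eigenvalues of $e^{\eta N}W$ satisfy
\begin{equation}\label{eq:weyl}
\sum_\nu\max(\ln|\nu|,0)\le\tr\big[\eta N+\tfrac12(W^\dagger W-1)\big]_+ .
\end{equation}
Indeed, let $R$ be an isometry onto the spectral subspace for $|\nu|>1$, so
that $WR=e^{-\eta N}RM$ for a square matrix $M$. Gram determinants give
\[
2\ln|\det M|=\ln\det(R^\dagger W^\dagger WR)-\ln\det(R^\dagger e^{-2\eta N}R).
\]
The first logarithm is at most $\tr R^\dagger(W^\dagger W-1)R$. The second
is at least $-2\eta\tr R^\dagger NR$, by Jensen's inequality. This proves
(\ref{eq:weyl}), and the choice $W=U_L$ shows that $g_L\ge0$.

At $z=0$ the mean value inequality in $\lambda$ gives
\[
g_L(0)\le-\ln|\det(P_+A_LP_+)|=-\tfrac12\ln\det(1-H_L^\dagger H_L),
\qquad H_L=P_-A_LP_+ .
\]
By (\ref{eq:ker}), $H_L\to H=P_-AP_+$ in Hilbert--Schmidt norm. Since
$P_+AP_+$ is invertible, $\det(1-H^\dagger H)>0$, so $g_L(0)\le C$ for
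large $L$. Superharmonicity and Fatou's lemma now yield
\begin{equation}\label{eq:fatou}
\liminf_{L\to\infty}g_L(e^{i\omega-1/L})<\infty
\quad\text{for almost every }\omega .
\end{equation}
We will show that this lower limit is at least $J(Y)$. As $Y$ may be
multiplied by any real number, $J(Y)=0$ then follows.

Set $\eta=1/L$, $\ell=L^{3/4}$, $\vartheta=[1-|N|/\ell]_+$ and
$X=\vartheta Y\vartheta$. The matrix $e^{\eta N}U_L$ is similar to
$e^{\eta N}W$, with $W=(e^{-\eta N}e^Xe^{\eta N})U_Le^{-X}$. Let
$\Delta=U_L^\dagger XU_L-X$. Because $[Y,U]=0$, we have
$[X,U]=[\vartheta,U]Y\vartheta+\vartheta Y[\vartheta,U]$. With
(\ref{eq:ker}) this gives
\[
\|\Delta(m,m')\|\le C\ell^{-1}e^{-c|m-m'|-c\max(|m|-\ell,0)} .
\]
Writing $\|\cdot\|_1$ for the trace norm, we obtain
\[
\|\Delta\|=O(1/\ell),\qquad\|\Delta\|_1=O(1),\qquad
\|[P_+,\Delta]\|_1=O(1/\ell),\qquad\|[P_+,X]\|_1=O(1).
\]
Moreover $e^{-\eta N}Xe^{\eta N}-X$ has norm $O(\eta)$ and rank $O(\ell)$.
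Thus $W^\dagger W=e^{-X}e^{2(X+\Delta)}e^{-X}+O(\eta\ell)$ in trace norm.
By Duhamel's formula, again in trace norm,
\[
\tfrac12(W^\dagger W-1)=D+O(\eta\ell+1/\ell),\qquad
D=\tfrac12\int_{-1}^1e^{sX}\Delta e^{-sX}\,ds .
\]
The bounds above imply that $\|D\|$, $\|[P_+,D]\|_1$ and
$\tr P_+(D-\Delta)$ are all $O(1/\ell)$. We may therefore drop the blocks
$P_\pm DP_\mp$ at a cost $o(1)$. In the two remaining blocks, $D$ moves
each eigenvalue of $\eta N$ by at most $\|D\|$. Hence
\[
\tr[\eta N+D]_+\le\eta\tr[N]_++\tr P_+\Delta
+2Q\sum_{m\ge0}\max(\|D\|-\eta m,0)+o(1).
\]
The sum is $O(\|D\|+\|D\|^2/\eta)=O(L^{-1/2})$, so (\ref{eq:weyl}) gives
$g_L\ge-\tr P_+\Delta-o(1)$. By (\ref{eq:ker}) and dominated convergence,
\[
\tr P_+\Delta=\tr\big([U_L,P_+]U_L^\dagger X\big)\longrightarrow
\tr[(UP_+U^\dagger-P_+)Y]=-J(Y),
\]
where the last step uses $[Y,U]=0$.\eop

\medskip\noindent\textbf{Lemma 2.} \textit{For almost every $\omega$ there
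is an $h\in(0,h_0)$ such that, for every $\varepsilon>0$ and $t\ge0$,}
\begin{equation}\label{eq:sub}
\|U^t(m,m')\|\le C_\varepsilon\,e^{\varepsilon t-h|m-m'|}.
\end{equation}

\noindent\textit{Proof.} Let $\gamma_1(y)\ge\dots\ge\gamma_Q(y)$ be the
Lyapunov exponents of $A(\cdot+iy)$. We use two results of Avila,
Jitomirskaya and Sadel (Ref.~\cite{AJS}, Theorems 1.2 and 1.3 and Sec.~3),
valid for analytic $A$ and irrational $\omega/2\pi$. First, each sum
$\gamma_1+\dots+\gamma_j$ is affine on some interval $[0,h]$. Second, where
this sum is locally affine and $\gamma_j>\gamma_{j+1}$, there is a
dominated invariant splitting with a $j$-dimensional dominant part, and it
is holomorphic in $x$.

Unitarity gives $\gamma_j(0)=0$, so $\gamma_j(y)=c_jy$ on $[0,h]$. By
(\ref{eq:A}), $\sum_jc_j=0$. Suppose that not all $c_j$ vanish. Choose $j$
with $c_j>c_{j+1}$ and put $c_*=c_1+\dots+c_j>0$. The exterior power
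$\mathcal A=\wedge^jA$ then has a dominant line bundle on the annulus
$0<\operatorname{Im}x<h$. Let $\pi(x)$ be the projector onto it along the
dominated part.

Holomorphic line bundles on an annulus are trivial, so there is a nowhere
vanishing section $\sigma$, with
$\mathcal A(x)\sigma(x)=a(x)\sigma(x+\omega)$. Since
$\av{\ln|a(x+iy)|}_x=c_*y$, the function $a$ has winding number $-c_*$.
Because $\omega$ is Diophantine, we can rescale $\sigma$, by solving a
scalar cohomological equation in Fourier series, so that
$a=e^{i\rho-ic_*x}$ with $\rho$ real.

Consider $G_t(x)=e^{ic_*tx}\mathcal A^{(t)}(x)$. It maps $\sigma(x)$ to
$\sigma(x+t\omega)$ times a constant phase, and it tends to zero on the
dominated part. Thus $\|G_t\|\le C$ on $\operatorname{Im}x=h/2$. On the
real axis $G_t$ is unitary, so the three-lines theorem gives
$\|G_t(x+iy)\|\le C^{2y/h}$ for $0\le y\le h/2$. Along a sequence with
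$t\omega\to0\bmod2\pi$ and convergent phases, $G_t$ tends to $\pi$ times a
phase. Hence $\|\pi(x+iy)\|\le C^{2y/h}$, and
\[
\|\pi-\pi^\dagger\|^2=\|\pi\|^2-1\to0\quad\text{uniformly as }y\to0 .
\]
By Schwarz reflection, $\pi$ extends holomorphically across the real axis,
where it is an orthogonal projector. Its range corresponds to an analytic
invariant $j$-dimensional subspace of $\mathbb C^Q$. Let $Y(x)$ be the
orthogonal projector onto that subspace.

Now choose $\sigma$ analytic and of unit length on the real axis, which
does not change the winding number of $a$. Differentiating
$\mathcal A\sigma=a\,\sigma(\cdot+\omega)$ gives
$J(Y)=\av{-i\partial_x\ln a}_x=-c_*\ne0$. By Lemma~1 this happens only for
a null set of $\omega$.

For almost every $\omega$, then, all $c_j$ vanish. Since
$A(\bar x)^\dagger=A(x)^{-1}$, we also have
$\gamma_1(-y)=-\gamma_Q(y)=0$. Subadditivity and unique
ergodicity~\cite{Furman} give
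$\sup_x\|A^{(t)}(x\pm ih)\|\le C_\varepsilon e^{\varepsilon t}$. As
$U^t=e^{-it\omega N}A^{(t)}$, this implies (\ref{eq:sub}), after decreasing
$h$ if necessary.\eop

\medskip\textit{Localization in the virtual direction.} We now prove
Proposition~1 by the non-perturbative scheme of Refs.~\cite{Jito,BG}:
Cramer's rule, followed by elimination of double resonances. The use of
equidistributed eigenvalues and of the slopes of eigenvalue curves is close
to the recent work of Shi and Wen on the non-resonant rotor~\cite{SW}.

Let $p_L(\zeta)=\det(\zeta-U_L)$, taken in the box, whose dimension is
$M_L=Q(2L+1)$. Shifting the box by one site changes $U_L$ by $O(1)$ in
trace norm, because the exponent in $A_L$ changes by an operator of bounded
rank and norm. By (\ref{eq:cov}) the same shift multiplies $\tr U_L^t$ by
$e^{-it\omega}$. Hence
$|\tr U_L^t|\le Ct/|1-e^{it\omega}|\le Ct^3$. For $|\lambda|=1$ and
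$0<s\le1$, power series expansion gives
\begin{equation}\label{eq:equi}
\ln|p_L(e^{-s}\lambda)|=O(s^{-3}),\qquad
\ln|p_L(e^{s}\lambda)|=sM_L+O(s^{-3}),\qquad
\sum_{\nu}\frac{1-e^{-2s}}{|\nu-e^{-s}\lambda|^2}=M_L+O(s^{-4}),
\end{equation}
where $\nu$ runs over the eigenvalues of $U_L$ in the box.

Call $\lambda$ \textit{$L$-resonant} if it is within $L^{-4}$ of one of
these eigenvalues. Suppose it is not, and take $s=L^{-1/4}$. We have
$|\nu-e^{-s}\lambda|^2\le|\nu-\lambda|^2+s^2$ and
$\ln(1+b)\le[1+\ln(1+b)]\,b/(1+b)$. With $b=s^2/|\nu-\lambda|^2\le L^8$
these give
\[
\ln\frac{|\nu-e^{-s}\lambda|^2}{|\nu-\lambda|^2}
\le\frac{Cs^2\ln L}{|\nu-e^{-s}\lambda|^2}.
\]
Summing over $\nu$ and using (\ref{eq:equi}), we find
\begin{equation}\label{eq:low}
\ln|p_L(\lambda)|\ge-CL^{3/4}\ln L .
\end{equation}

Next let $U\psi=\lambda\psi$, with $|\lambda|=1$ and
$|\psi(m)|\le C(1+|m|)$. Then $(\lambda-U_L)\chi_L\psi=r$, where
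$r=\chi_L(U-U_L)\psi$. By (\ref{eq:ker}),
$|r(m)|\le\varrho\,e^{-h_0d_m}$ with $\varrho=O(L)$. Keep $r$ fixed, put
$s=h/(8Q)$, and define $\xi_\zeta=(\zeta-U_L)^{-1}r$. For $|\zeta|=e^s$ we
have
\[
(\zeta-U)\xi_\zeta=r-(U-U_L)\xi_\zeta ,
\]
and the right-hand side is at most $C\varrho\,e^{-h_0d_m}$ at site $m$. The
Neumann series and (\ref{eq:sub}) give
$\|(\zeta-U)^{-1}(0,m)\|\le Ce^{-h|m|}$. Therefore
$|\xi_\zeta(0)|\le C\varrho\,e^{-hL}$. The product
$p_L(\zeta)\xi_\zeta(0)$ is a polynomial in $\zeta$, so the maximum
principle and (\ref{eq:equi}) yield
$|p_L(\lambda)\psi(0)|\le C\varrho\,e^{-3hL/4}$. We combine this with
(\ref{eq:low}) and translate by (\ref{eq:cov}). For large $L$ and every $m$,
\begin{equation}\label{eq:dec}
|\psi(m)|\le C(L+|m|)\,e^{-hL/2}
\quad\text{unless $\lambda e^{im\omega}$ is $L$-resonant.}
\end{equation}

Now take $L=\lfloor|m|/3\rfloor\geq1$. The eigenphases of
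$e^{-i\omega N}A_L$ can be labelled analytically in $\omega$, and their
slopes are at most $L$ in modulus. The difference of two eigenphases, minus
$m\omega$, thus has slope between $|m|/3$ and $5|m|/3$ in modulus. It lies
within $O(L^{-4})$ of $2\pi\mathbb Z$ on a set of $\omega\in[0,2\pi]$ of
measure $O(L^{-4})$. There are $M_L^2$ pairs, and $\sum_mM_L^2L^{-4}$
converges. By the Borel--Cantelli lemma, for almost every $\omega$ and all
large $|m|$ there is no $\lambda$ such that both $\lambda$ and
$\lambda e^{im\omega}$ are $L$-resonant.

If $\psi\neq0$, we may assume $\psi(0)\ne0$ by (\ref{eq:cov}). Then
(\ref{eq:dec}) with $m=0$ forces $\lambda$ to be $L$-resonant for all large
$L$. Consequently (\ref{eq:dec}) applies at all distant sites, and
$|\psi(m)|\le Ce^{-h|m|/7}$.

The spectral measure of $U$ is carried by those $\lambda$ that have a
non-zero solution with $|\psi(m)|\le C(1+|m|)$. This is the standard
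eigenfunction expansion~\cite{Ber}: the solutions are columns of the
density of the spectral projection with respect to its trace weighted by
$(1+|N|)^{-2}$. Hence $U$ has pure point spectrum, and all its
eigenfunctions are analytic in $x$.

For an eigenfunction, $|\psi(x)|$ is invariant under $x\to x+\omega$ and
therefore constant. Suppose that we have found $j<Q$ eigenfunctions that
are orthonormal at each $x$. The functions orthogonal to all of them at
each $x$ form a non-zero reducing subspace of $U$, which contains a further
eigenfunction. After $Q$ steps we have the columns of $B$ in
(\ref{eq:red}). This proves Proposition~1.

\medskip\textit{Bands at complex frequency.} We turn to Proposition~2. For
$0<|z|<1$ consider the family $\mathcal L(\lambda)=A-\lambda z^N$, defined
on the domain of $z^N$. Geometrically, $A$ now defines a holomorphic vector
bundle on the elliptic curve $\mathbb C^*/z^{\mathbb Z}$~\cite{BaGi}. The
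idea of recovering real dynamics from complex frequencies goes back to
Kolmogorov and Arnold; see Refs.~\cite{BuGo,CMS}.

The operator $P_+-\lambda^{-1}z^{-N}P_-$ maps $\ell^2$ bijectively onto the
domain of $z^N$, and
\[
F\equiv\mathcal L(\lambda)(P_+-\lambda^{-1}z^{-N}P_-)
=(AP_++P_-)-\lambda z^NP_+-\lambda^{-1}Az^{-N}P_- .
\]
The operator $AP_++P_-$ is invertible because $P_+AP_+$ is. The other two
terms are trace class and holomorphic in $|z|<1$. Hence the Fredholm
determinant
\[
\Theta(\lambda,z)=\det\big[(AP_++P_-)^{-1}F\big]
\]
is holomorphic in $\lambda\in\mathbb C^*$, $|z|<1$, $k\in\mathbb C$, and
$\phi$ near the real axis. At $z=0$, Eq.~(\ref{eq:WH}) gives
\begin{equation}\label{eq:cusp}
\Theta(\lambda,0)=\det(1-\lambda\bar A^{-1}).
\end{equation}

The order of a zero of $\Theta$ is the multiplicity of $\mathcal L$ in the
sense of Gohberg and Sigal~\cite{GS}. This multiplicity is unchanged when
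the family is multiplied on either side by holomorphic invertible
operators. Since $e^{-ix}\mathcal L(\lambda)e^{ix}=\mathcal L(z\lambda)$,
the zeros are invariant under $\lambda\to z\lambda$, with their orders.

If $\Theta(\cdot,z)\not\equiv0$, it has exactly $Q$ zeros modulo
$z^{\mathbb Z}$. Indeed, their number is locally constant in $(k,z)$ by the
argument principle. The set of $(k,z)$ with $\Theta(\cdot,z)\not\equiv0$ is
connected, being the complement of a proper analytic subset. At $k=0$ the
zeros are the eigenvalues of $T$ times powers of $z$.

Denote these zeros by $\lambda_j(z)$. For small $z$ they can be chosen
holomorphic, with $\lambda_j(0)=\mu_j$, because the $\mu_j$ are distinct.
Near any other point $z_0$, divide $\Theta$ by the largest possible power
of $z-z_0$. The zeros in a fundamental annulus are then the roots of a
monic polynomial of degree $Q$ with holomorphic coefficients. By
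connectedness of the disc, its discriminant never vanishes identically.
Outside a discrete set of $z$ we can therefore define
\[
u_j(z)=-i\,\partial_\phi\ln\lambda_j(z),\qquad
\wp_{ij}(z)=\sum_{m\in\mathbb Z}\frac{r_{ij}z^m}{(1-r_{ij}z^m)^2},\qquad
r_{ij}=\frac{\lambda_i(z)}{\lambda_j(z)}\quad(i\ne j).
\]
These quantities do not depend on the representatives modulo
$z^{\mathbb Z}$, and $\wp_{ij}=\wp_{ji}$. Locally they are Puiseux series
with finite pole order, since
$u_j=i\partial_\phi\Theta/(\lambda\partial_\lambda\Theta)$ at
$\lambda=\lambda_j(z)$. Let $e_a$ be the $a$th elementary symmetric
function. It follows that $e_a(\{u_j\})$ and $e_a(\{\wp_{ij}\}_{i<j})$ are
\textit{single-valued meromorphic functions on the whole disc}. They are
finite at $z=0$, where $u_j(0)=-i\partial_\phi\ln\mu_j$.

To find their boundary values, fix an irrational $\omega/2\pi$ at which
(\ref{eq:red}) holds. Let $z=e^{i(\omega+\delta)}$ approach $e^{i\omega}$
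non-tangentially, that is, $\eta=\operatorname{Im}\delta\to0^+$ with
$|\delta|=O(\eta)$. We need one elementary estimate. Suppose that
$r=r_0+O(\eta)$ with $|r_0|=1$, and that $r_0e^{im\omega}\ne1$ for all $m$
in a set $\mathcal M\subset\mathbb Z$. Then
\begin{equation}\label{eq:dom}
\eta^2\sum_{m\in\mathcal M}\frac{|rz^m|}{|1-rz^m|^2}\to0,
\qquad\text{and hence}\qquad
\inf_{m\in\mathcal M}\frac{|1-rz^m|}{\eta}\to\infty .
\end{equation}
This is dominated convergence. Each fixed term of the sum stays bounded.
Writing $|rz^m|=e^{-y}$, with $y=m\eta+O(\eta)$, a term is also at most
$1/(4\sinh^2(y/2))\le4/(m\eta)^2$ for large $|m|$.

Multiply the columns of $B$ by powers of $e^{ix}$, so that
$\lambda_i/\lambda_j\in e^{i\omega\mathbb Z}$ occurs only when
$\lambda_i=\lambda_j$. For small $\eta$ we have
\[
B(x+\omega+\delta)^{-1}\mathcal L(\lambda)B(x)=\tilde A-\lambda z^N,\qquad
\tilde A=B(x+\omega+\delta)^{-1}A(x)B(x)=\Lambda+O(\eta).
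\]
Let $\Pi$ project onto the basis vectors at site $m=0$ whose index $i$ has
$\lambda_i=\lambda_j$. Consider the disc $|\lambda-\lambda_j|\le R\eta$,
with $R$ fixed. By (\ref{eq:dom}), the block of $\tilde A-\lambda z^N$
complementary to $\Pi$ has an inverse of norm $o(1/\eta)$ there. The Schur
complement is thus the finite matrix $(\lambda_j-\lambda)\Pi+O(\eta)$,
where for small $\eta$ the implied constant does not depend on $R$.

Taking $R$ large, Rouch\'e's theorem shows that $\Theta$ has exactly
$\operatorname{rank}\Pi$ zeros in this disc. Altogether we find $Q$ zeros.
By (\ref{eq:dom}), distinct ones are inequivalent modulo $z^{\mathbb Z}$,
so they are all the zeros:
\begin{equation}\label{eq:zeros}
\lambda_j(z)=\lambda_j+O(\eta).
\end{equation}

We now apply the Luzin--Privalov theorem~\cite{CL}: a meromorphic function
on the disc that has non-tangential limit $0$ on a boundary set of positive
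measure vanishes identically.

Suppose that exactly $a\ge1$ pairs $i<j$ have $\lambda_i=\lambda_j$. By
(\ref{eq:dom}) and (\ref{eq:zeros}), $|\wp_{ij}|\ge c\eta^{-2}$ for these
pairs, because of the term $m=0$. For all other pairs
$\wp_{ij}=o(\eta^{-2})$. In $e_a(\{\wp_{ij}\})$ the product of the $a$
large entries dominates every other term, so this function tends to
infinity. It is finite at $z=0$, so it is either identically zero, which
excludes such a limit, or has a non-zero meromorphic reciprocal. By the
uniqueness theorem the limit is infinite only for a null set of $\omega$.
Hence the reduction is non-degenerate for almost every $\omega$.

In the non-degenerate case $\Pi$ has rank one. The right and left null
vectors $\psi_R,\psi_L$ of $\tilde A-\lambda_j(z)z^N$ then converge in norm
to the $j$th basis vector at site $0$, since their other components are
$o(1/\eta)\,O(\eta)$. Keeping $B$ fixed while varying $\phi$, first order
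perturbation theory gives
\[
\frac{\partial_\phi\lambda_j(z)}{\lambda_j(z)}
=\frac{\langle\psi_L,\,B(x+\omega+\delta)^{-1}(\partial_\phi A)B(x)\,\psi_R\rangle}
{\langle\psi_L,\,\tilde A\,\psi_R\rangle}
\longrightarrow\frac{\av{(i\Lambda w)_{jj}}_x}{\lambda_j}=iv_j .
\]
So $e_{Q-f}(\{u_j\})$ has the non-tangential limit $e_{Q-f}(\{v_j\})$. At
$z=0$ it equals the product of the $Q-f$ non-zero numbers among the
$u_j(0)$, so it does not vanish identically. By the uniqueness theorem,
$e_{Q-f}(\{v_j\})\neq0$ for almost every $\omega$. This is impossible if
more than $f$ velocities vanish, and Proposition~2 is proved.

\medskip\textit{The averaged rotor.} It remains to examine the center of
the disc. The absence of flat bands at primitive resonances is due to
Guarneri~\cite{Guarneri}. We also need simple eigenvalues and the remaining
resonances, so we give a proof by the method of Thomas~\cite{Thomas}.

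\medskip\noindent\textbf{Lemma 3.} \textit{Let $\bar V=\cos\theta$ and
$k\ne0$. For all but countably many real $\phi$, the eigenvalues of
$\bar A$ are distinct. Moreover $f=0$ if $q\not\equiv2\bmod4$, and $f\le2$
otherwise.}\medskip

\noindent\textit{Proof.} The characteristic polynomial of $\bar A$ is
entire in $\phi$. It suffices to show that, for $\phi=\phi_0+iR$ with
$R\to\infty$, the eigenvalues are distinct and all of them, or all but two,
tend to $0$ or $\infty$. The discriminant then has isolated zeros. An
eigenvalue that is constant on an interval would be an eigenvalue for every
complex $\phi$, and a non-constant one has isolated stationary points.

Choose $\phi_0$ so that the numbers $\beta_j=k\sin(\phi_0+2\pi j/Q)$ are
distinct and non-zero. The entries of $e^{ik\bar V_\phi}$ have moduli
$e^{\beta_j\sinh R}$. For each $s$, the $s$ largest of them occupy an arc
of $\mathbb Z_Q$. The shift $n\to n+1$ in (\ref{eq:A}) gives
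\begin{equation}\label{eq:gauss}
\tau(m)=e^{2\pi i(p/q+m/Q)}\,\tau(m+\kappa),\qquad\kappa=2pQ/q .
\end{equation}

If $q\not\equiv2\bmod4$, then $\kappa$ is coprime to $Q$. Iterating
(\ref{eq:gauss}) shows that $\tau$ never vanishes and that
$\tau(m+1)/\tau(m)=\text{const}\cdot\xi^m$, with $\xi$ a primitive $Q$th
root of unity. Thus $T_{jl}$ equals $\xi^{-jl}$ up to non-zero row and
column factors. Its minors on arcs are non-zero Vandermonde determinants.
The $s$th symmetric function of the eigenvalues is the sum of the principal
$s\times s$ minors of $\bar A$, and it is dominated by the arc of the $s$
largest entries. By the Newton polygon, the eigenvalues have moduli
comparable to $e^{\beta_j\sinh R}$, one for each $j$, as required.

If $q=2Q'$ with $Q'$ odd, the shift $n\to n+Q'$ shows that $\tau(m)=0$ for
even $m$. So $T$ exchanges even and odd $j$. By (\ref{eq:gauss}), each of
its two non-zero blocks has the Vandermonde form above, with $Q'$ in place
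of $Q$. The eigenvalues of $\bar A$ come in pairs $\pm\mu$, where $\mu^2$
is an eigenvalue of $\bar A^2$ restricted to the even sites.

Let $b_1>\dots>b_{Q'}$ be the values of $\beta_j$ on the even sites. On the
odd sites the values are the negatives of these. The Cauchy--Binet formula
and the same dominance argument show that the $|\mu^2|$ are comparable to
$\exp[(b_s-b_{Q'+1-s})\sinh R]$, for $s=1,\dots,Q'$. These exponents are
distinct, and only the one with $s=(Q'+1)/2$ vanishes.\eop

\medskip\textit{Super-metallic regime.} We can now prove the Theorem.
Differentiating $A^{(t)}$ with respect to $\phi$ gives the angular momentum
in the Heisenberg picture,
\[
\frac{\hat n(t)}t=\frac{\hat n}t+v^{(t)},\qquad
v^{(t)}(\phi,x)=\frac kt\sum_{s=0}^{t-1}
A^{(s)}(x)^\dagger\,\partial_\phi V_\phi(x+s\omega)\,A^{(s)}(x).
\]
Under (\ref{eq:red}), the $(i,j)$ entry of $B^\dagger v^{(t)}B$ is the time
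average of $(\lambda_j/\lambda_i)^s\,w_{ij}(x+s\omega)$. The Fourier series
of $w$ converges absolutely. For a non-degenerate reduction only the zero
modes on the diagonal survive the average, so that, uniformly in $x$,
\[
v^{(t)}\to v^\infty=B\diag(v_1,\dots,v_Q)B^\dagger .
\]

Uniform convergence, together with a bound on the dimension of the kernel
of the limit, is a Borel condition on $(\phi,\omega)$. We may thus combine
Propositions 1 and 2 and Lemma~3 with Fubini's theorem. For almost every
$\omega$, and then for almost every $\phi$, the limit $v^\infty$ exists. It
is invertible if $q\not\equiv2\bmod4$, and otherwise its kernel has
dimension at most two. Since $\|v^{(t)}\|\le|k|\sup|\partial_\theta V|$,
dominated convergence gives
\begin{equation}\label{eq:C}
\mathcal C=\lim_{t\to\infty}\frac{E(t)}{t^2}
=\frac1{2Q}\av{\,|v^\infty(\phi,x)\Psi_0(\phi)|^2}_{\phi,x}.
\end{equation}

For $q\not\equiv2\bmod4$ this is positive for every initial state. Moreover
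$\hat n(t)/t\to v^\infty$ on the domain of $\hat n$, and hence in the
strong resolvent sense. The distribution of $n/t$ therefore converges to
the spectral measure of $v^\infty$ in the state $\Psi_0$, which has no atom
at zero.

For $q=6,10,\dots$ take $\psi_0=|0\rangle$, so that
$\Psi_0=(1,\dots,1)$, and suppose that $\mathcal C=0$. The matrix
$\Gamma=\diag((-1)^j)$ anticommutes with $T$ and $A$, so it commutes with
$v^\infty$. For almost every $\phi$ and all $x$, the kernel of $v^\infty$
then contains $\Psi_0$ and $\Gamma\Psi_0$, and so equals their span
$\mathcal K$. The relation
$v^\infty(x+\omega)=A(x)v^\infty(x)A(x)^\dagger$ shows that $A(x)$
preserves $\mathcal K$. So does $T$, because $T\Psi_0=\Psi_0$. Hence
$e^{ikV_\phi(x)}\Psi_0\in\mathcal K$, which means that $e^{ikV}$ has period
$4\pi/q$ in $\theta$. By continuity $V(\theta+4\pi/q,x)-V(\theta,x)$ is
constant. Averaging over $x$ contradicts $\bar V=\cos\theta$. This
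completes the proof of the Theorem.

The exception $q=2$ is necessary. There the kinetic factor is the shift
$\theta\to\theta+\pi$, and $t\,v^{(t)}$ has the entries
$k\sum_{s<t}\partial_\theta V(\theta_j+s\pi,x+s\omega)$. For Diophantine
$\omega$ and $\bar V=\cos\theta$ these sums are bounded, and so is $E(t)$.

\medskip
To summarize, the super-metal predicted in Ref.~\cite{TAG} exists in $d=2$
at every kicking strength and every resonance $q\ne2$, for almost every
frequency. This includes the regime in which $q$ exceeds the localization
length, where that work set aside an exponentially small $t^2$ term:
Eq.~(\ref{eq:C}) shows that the term does not vanish. For other potentials,
Proposition~2 gives a criterion that involves only the $Q\times Q$ matrix
of the averaged rotor. The argument has limits. It does not estimate
$\mathcal C$, and it does not certify any particular frequency. It gives
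localization, but no lower bound on $\mathcal C$, when $\bar V=0$, as for
the potential $\cos\theta\cos x$ simulated in Ref.~\cite{WTA}. It also
relies on there being a single modulation frequency, and so does not
address the metal/super-metal transition expected for $d\ge4$.

\begin{thebibliography}{99}

\bibitem{FGP} S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev.
Lett. \textbf{49}, 509 (1982).

\bibitem{IS} F. M. Izrailev and D. L. Shepelyansky, Theor. Math. Phys.
\textbf{43}, 553 (1980).

\bibitem{CGS} G. Casati, I. Guarneri, and D. L. Shepelyansky, Phys. Rev.
Lett. \textbf{62}, 345 (1989).

\bibitem{Chabe} J. Chab\'e \textit{et al.}, Phys. Rev. Lett.
\textbf{101}, 255702 (2008).

\bibitem{Manai} I. Manai \textit{et al.}, Phys. Rev. Lett. \textbf{115},
240603 (2015).

\bibitem{TAG} C. Tian, A. Altland, and M. Garst, arXiv:1101.3206; Phys.
Rev. Lett. \textbf{107}, 074101 (2011).

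\bibitem{WTA} J. Wang, C. Tian, and A. Altland, arXiv:1401.7763. See also
P. Fang, C. Tian, and J. Wang, arXiv:1510.01241.

\bibitem{BJL} P. M. Blekher, H. R. Jauslin, and J. L. Lebowitz, J. Stat.
Phys. \textbf{68}, 271 (1992).

\bibitem{Kri99} R. Krikorian, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{32},
187 (1999).

\bibitem{Kri01} R. Krikorian, Ann. Math. \textbf{154}, 269 (2001);
N. Karaliolios, arXiv:1505.04562.

\bibitem{HPZ} X. Hou, Y. Pan, and Q. Zhou, arXiv:2311.17537. That paper
also identifies the dynamical degree of a compact cocycle with its
acceleration, the relation that underlies our Lemma~2.

\bibitem{WZ} D. Wang and Q. Zhou, arXiv:2612.42696.

\bibitem{Guarneri} I. Guarneri, Ann. Henri Poincar\'e \textbf{10}, 1097
(2009); arXiv:0902.3896.

\bibitem{Thomas} L. E. Thomas, Commun. Math. Phys. \textbf{33}, 335 (1973).

\bibitem{CMC} I. Martin, G. Refael, and B. Halperin, arXiv:1612.02143;
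P. J. D. Crowley, I. Martin, and A. Chandran, arXiv:1808.07884.

\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453
(1983).

\bibitem{AJS} A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc.
\textbf{16}, 1915 (2014); arXiv:1306.1605.

\bibitem{Furman} A. Furman, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{33}, 797 (1997).

\bibitem{Jito} S. Jitomirskaya, Ann. Math. \textbf{150}, 1159 (1999).

\bibitem{BG} J. Bourgain and M. Goldstein, Ann. Math. \textbf{152}, 835
(2000).

\bibitem{SW} Y. Shi and L. Wen, arXiv:2611.18320.

\bibitem{Ber} Yu. M. Berezanskii, \textit{Expansions in Eigenfunctions of
Selfadjoint Operators} (AMS, Providence, 1968).

\bibitem{BaGi} V. Baranovsky and V. Ginzburg, arXiv:alg-geom/9607008. The
correspondence is due to E. Looijenga.

\bibitem{BuGo} X. Buff and N. Goncharuk, J. Mod. Dyn. \textbf{9}, 169
(2015).

\bibitem{CMS} C. Carminati, S. Marmi, and D. Sauzin, Nonlinearity
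\textbf{27}, 2035 (2014).

\bibitem{GS} I. C. Gohberg and E. I. Sigal, Math. USSR Sb. \textbf{13},
603 (1971).

\bibitem{CL} E. F. Collingwood and A. J. Lohwater, \textit{The Theory of
Cluster Sets} (Cambridge University Press, 1966), Chap.~8.

\end{thebibliography}
\end{document}
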